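\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lgg}{\log_2}
\newcommand{\Ent}{\mathrm H}
\newcommand{\Rmax}{R_{\max}}

\title{A Short Proof of the Gallager-Type Redundancy Bound for Binary Fano Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary Fano code cuts the sorted list of probabilities where the two
sides are closest in mass, and then treats each side in the same way.
Szewczyk showed in 2026 that its redundancy $R$ is less than $U(p_1)$, an
explicit function of the largest probability that consists of seven
pieces. We give a short, self-contained proof of this theorem, with the
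same function $U$. It rests on one induction, which proves the bounds
$R<p_1+4-\tfrac53\lgg5$ and, for $p_1<\tfrac12$,
$R<\tfrac52-\tfrac56\lgg5$ together. The remaining pieces follow from an
identity for the top two levels of the tree and from convexity. We also
show that the worst-case redundancy is discontinuous at $p_1=\tfrac12$,
and that Fano codes can exceed Gallager's bound for Huffman codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Fano coding and its redundancy}

\IEEEPARstart{F}{ano's} construction \cite{Shannon48,Fano49} produces a
prefix code from the root downward. The probabilities
$p_1\ge\cdots\ge p_n>0$ are divided into an initial and a final segment of
nearly equal mass, one code bit records the segment, and both segments are
divided further. If symbol $i$ receives $\ell_i$ bits, the code has
redundancy
\begin{equation}\label{eq:R}
  R\ =\ \sum_{i=1}^n p_i\,(\ell_i+\lgg p_i).
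\end{equation}

For the optimal codes of Huffman \cite{Huffman52}, Gallager
\cite{Gallager78} obtained $R\le p_1+\sigma$ with $\sigma\approx0.0861$.
Johnsen \cite{Johnsen80} and Capocelli and De~Santis
\cite{CapocelliDeSantis89} sharpened this on parts of the range of $p_1$,
and Manstetten \cite{Manstetten92} found the worst case for every $p_1$.

The analysis of Fano codes goes back to the work of Rissanen
\cite{Rissanen73} and Horibe \cite{Horibe77} on weight-balanced trees; see
the survey \cite{Bruno25}. The bound $R\le1-p_n$ is due to Kraj\v{c}i,
Liu, Mike\v{s}, and Moser \cite{Krajci15}, and Cicalese and Rossi
\cite{CicaleseRossi20} treated larger code alphabets. Szewczyk
\cite{Szewczyk26} gave the first bound in terms of $p_1$, namely
$R<U(p_1)$ for the function $U$ of Section~\ref{sec:main}. That proof, the
only one we know, uses an induction with seven cases, a second induction,
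eleven auxiliary bounding functions and a list of forty numerical
inequalities.

\subsection{Main result}

We prove $R<U(p_1)$ for all sources (Theorem~\ref{thm:main}) without
assuming any result of \cite{Szewczyk26} or \cite{Krajci15}.
\begin{itemize}
\item The argument needs one induction, with four short cases
  (Theorem~\ref{thm:aff}).
\item The bounds are proved using only the numerical comparisons
  \eqref{eq:facts}, which involve two independent constants. Nine further
  values serve only to locate the breakpoints of $U$.
\item As a supplement, Proposition~\ref{prop:jump} disproves the
  continuity conjecture made in \cite{Szewczyk26}.
\end{itemize}

\subsection{Motivation}\label{ss:motiv}

Three observations remove most of the case analysis.

First, let $K\approx0.565$ be the bound on $R$ for $p_1<\tfrac12$. In
\cite{Szewczyk26} it is a late consequence of the affine bound
$R<p_1+C$. We prove the two in the same induction. The bound $K$ then
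disposes of the hardest case, in which the first symbol is a leaf beside a
heavier subtree.

Second, when $\ell_1=2$, the sibling of the first symbol needs only the
crude estimate of Lemma~\ref{lem:crude}. The smallest probability that
this estimate subtracts pays for the largest probability of the next
block. If it is subtracted twice, it also pays for the imbalance at the
root.

Third, rotating the top of the tree changes the redundancy by a linear
term, see \eqref{eq:rot}. This turns comparisons between functions of
$p_1$ into comparisons between numbers.

We take from \cite{Szewczyk26} the statement and its constants, the
division into four ranges, the form of the hypothesis \eqref{eq:aff} and
its use for left children with several symbols,
Lemma~\ref{lem:two}, the function $V$, and the reduction to endpoints by
convexity. Summing over nodes and bounding each term by an imbalance is
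the method of \cite{Horibe77,Krajci15}, and we claim no novelty for
Lemmas~\ref{lem:rec} to~\ref{lem:crude}.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:splits} fix the notation and collect
what is needed about a single split. The theorem is stated in
Section~\ref{sec:main} and proved, range by range, in
Sections~\ref{sec:half} to~\ref{sec:quarter}. Section~\ref{sec:disc}
contains the lower bounds. The appendix locates the breakpoints.

\section{Model}\label{sec:model}

By a \emph{source} we mean $n\ge2$ probabilities $p_1\ge\cdots\ge p_n>0$
with sum one. The \emph{mass} $M_B$ of a set $B$ of symbols is its total
probability.

\begin{definition}[Binary Fano code]
The root of the code tree is $\{1,\dots,n\}$. A node $B=\{i,\dots,j\}$
with $i<j$ has the children $B_L=\{i,\dots,k\}$ and
$B_R=\{k+1,\dots,j\}$. Here the \emph{cut} $k\in\{i,\dots,j-1\}$ minimizes
$|M_{B_L}-M_{B_R}|$, and a tie goes to the smaller $k$. The length
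$\ell_i$ is the depth of the leaf $\{i\}$.
\end{definition}

We call the nodes of this tree \emph{blocks}. For a block $B$ put
\[
  R_B\ :=\ \sum_{m\in B}p_m\Bigl(\ell^B_m+\lgg\frac{p_m}{M_B}\Bigr),
\]
where $\ell^B_m$ is the depth of $m$ below $B$. This is $0$ at a leaf and
$R$ at the root. If $|B|\ge2$, then dividing the probabilities in $B$ by
$M_B$ gives a source with the same subtree and with redundancy $R_B/M_B$.

\subsection{Recursion}

For nonnegative numbers write
$\Ent(x_1,\dots,x_m):=-\sum_r x_r\lgg x_r$, with $0\lgg0=0$, and let
$h(x):=\Ent(x,1-x)$. The \emph{cost} of a split into masses $\alpha$ and
$\beta$ is
\begin{equation}\label{eq:J}
\begin{aligned}
  J(\alpha,\beta)\ &:=\ \alpha\lgg\frac{2\alpha}{\alpha+\beta}
     +\beta\lgg\frac{2\beta}{\alpha+\beta}\\
  &=\ \alpha+\beta+\Ent(\alpha+\beta)-\Ent(\alpha,\beta).
\end{aligned}
\end{equation}
It is symmetric, continuous and homogeneous of degree one. It is jointly
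convex, being the perspective
$(\alpha+\beta)\bigl(1-h(\tfrac{\alpha}{\alpha+\beta})\bigr)$ of a convex
function.

\begin{lemma}[Recursion]\label{lem:rec}
If the children of $B$ have masses $\alpha$ and $\beta$, then
$R_B=J(\alpha,\beta)+R_{B_L}+R_{B_R}$.
\end{lemma}

\begin{proof}
A symbol $m\in B_L$ contributes $p_m\lgg(2\alpha/M_B)$ more to $R_B$ than
to $R_{B_L}$. The same holds for $B_R$ with $\beta$ in place of $\alpha$.
Sum over $m$.
\end{proof}

\subsection{Constants and numerical inequalities}

Let
\begin{align*}
  \kappa&:=J(1,2)=5-3\lgg3\approx0.2451,\\
  \mu&:=J(2,3)=7+3\lgg3-5\lgg5\approx0.1452,\\
  C&:=\tfrac13(\kappa+\mu)=4-\tfrac53\lgg5\approx0.1301,\\
  K&:=\tfrac12(1+C)\approx0.5651 .
\end{align*}
These values show that
\begin{equation}\label{eq:facts}
\begin{gathered}
  0<C<\mu<\kappa<2C,\qquad 1+5C<7\kappa,\\
  \kappa+C<\tfrac13+C<K .
\end{gathered}
\end{equation}
From \eqref{eq:J} we also have $J(0,1)=1$, $J(1,1)=0$, and
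\begin{equation}\label{eq:Jvalues}
  J(1,3)=1-\kappa,\qquad J(1,5)=2+2\kappa-3C .
\end{equation}

\begin{lemma}[Cost of a split]\label{lem:cost}
Let $\delta=|\alpha-\beta|$ and $m=\min(\alpha,\beta)$. Then
$J(\alpha,\beta)\le\delta$. Moreover $J(\alpha,\beta)\le\kappa\delta$ if
$m\ge\delta$, and $J(\alpha,\beta)\le\mu\delta$ if $m\ge2\delta$.
\end{lemma}

\begin{proof}
The case $\delta=0$ is clear. Otherwise
$J(\alpha,\beta)=\delta J(r,r+1)$ with $r=m/\delta$. The function
$J(r,r+1)$ has derivative $\lgg\frac{4r(r+1)}{(2r+1)^2}<0$, and it equals
$1,\kappa,\mu$ at $r=0,1,2$.
\end{proof}

\section{Properties of Fano Splits}\label{sec:splits}

Whenever a block $B$ is under discussion, we write $B=\{i,\dots,j\}$ and
$M=M_B$. If $i<j$, its cut is $k$ and its children have masses
$\alpha=M_{B_L}$ and $\beta=M_{B_R}$.

\begin{lemma}[Imbalance]\label{lem:split}
Let $|B|\ge2$.
\begin{enumerate}
\item[\textup{(i)}] $-p_k\le\alpha-\beta<p_k$.
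\item[\textup{(ii)}] If $|B_L|\ge2$, then $\beta>p_i$ and
$M>2p_i+p_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\alpha-\beta$. Moving the cut one step left gives
$|d|<|d-2p_k|$, strictly because of the tie rule. Moving it one step right
gives $|d|\le|d+2p_{k+1}|$. Both remain true if the move empties a child,
since the right side is then $M$. Hence $d<p_k$ and
$d\ge-p_{k+1}\ge-p_k$. If $|B_L|\ge2$, then $\beta>\alpha-p_k\ge p_i$ and
$\alpha\ge p_i+p_{i+1}$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:crude}
Every block has $R_B\le M-p_j$. If $|B|\ge2$, then $R_B\le M-2p_j$.
\end{lemma}

\begin{proof}
A leaf has $R_B=0=M-p_j$. Otherwise $R_B$ is the sum of the costs of the
splits in the subtree of $B$, and each of $i,\dots,j-1$ is the cut of
exactly one of them. By Lemmas~\ref{lem:cost} and~\ref{lem:split}(i), the
split with cut $r$ costs at most $p_r$. The split with cut $j-1$ has right
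child $\{j\}$, so its left child is $\{j-1\}$ by
Lemma~\ref{lem:split}(ii). It therefore costs at most $p_{j-1}-p_j$. The
sum is at most $M-2p_j$.
\end{proof}

\begin{lemma}[Two levels]\label{lem:two}
Suppose that $p:=p_1\ge\tfrac14$ and that the root has cut $k\ge2$. Let
$X=\{2,\dots,k\}$ and $Y=\{k+1,\dots,n\}$ have masses $x$ and $y$, and put
$s:=1-2p$. Then $\{1,\dots,k\}$ splits into $\{1\}$ and $X$, and
\begin{equation}\label{eq:window}
  |2x-s|\le p_k,\qquad \tfrac s3\le x\le s,\qquad x\le y .
\end{equation}
\end{lemma}

\begin{proof}
If $\{1,\dots,k\}$ split in another way, Lemma~\ref{lem:split}(ii) would
give $p+x>2p+p_2$. Then $y>p+x-p_k>2p$ by Lemma~\ref{lem:split}(i), and
$1=(p+x)+y>4p$, which is false. Since $p+x-y=2x-s$, the first inequality
in \eqref{eq:window} is Lemma~\ref{lem:split}(i). The second follows from
it and $p_k\le x$, and the third from $p_k\le p$.
\end{proof}

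\section{Main Results}\label{sec:main}

\subsection{Bound pieces}

The seven functions of \cite{Szewczyk26} are
\begin{align*}
  U_1(p)&:=p+C,\\
  U_2(p)&:=\tfrac32+\tfrac C2-p-\Ent(p,\tfrac12-p),\\
  U_3(p)&:=\tfrac{4+2p}3+\tfrac{2(1-p)}3K
     -\Ent\bigl(p,\tfrac{1-p}3,\tfrac{2(1-p)}3\bigr),\\
  U_4(p)&:=3-3p-\Ent(p,p,p,1-3p),\\
  U_5(p)&:=1-h(p)+(1-p)K,\\
  U_6(p)&:=\tfrac{5-p}3+\tfrac{2-p}3C
     -\Ent\bigl(p,\tfrac{1-2p}3,\tfrac{2-p}3\bigr),\\
  U_7(p)&:=2-p-h(p).
\end{align*}
All are convex. Put
\begin{equation}\label{eq:U}
  U:=\begin{cases}
    U_1&\text{on }(0,\tfrac14),\\
    \max(U_2,U_3,U_4)&\text{on }[\tfrac14,\tfrac13),\\
    \max(U_5,U_6)&\text{on }[\tfrac13,\tfrac12),\\
    U_7&\text{on }[\tfrac12,1).
  \end{cases}
\end{equation}
The following calculus fact, proved in the appendix, identifies
\eqref{eq:U} with the piecewise function of \cite{Szewczyk26}.

\begin{lemma}\label{lem:breaks}
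The equations $U_2=U_3$ and $U_3=U_4$ have unique solutions $b_1$ and
$b_2$ in $(\tfrac14,\tfrac13)$, and $b_1<b_2$. The equation $U_5=U_6$ has
a unique solution $b_3$ in $(\tfrac13,\tfrac12)$. On the intervals
\[
  [\tfrac14,b_1],\quad[b_1,b_2],\quad[b_2,\tfrac13),\quad
  [\tfrac13,b_3],\quad[b_3,\tfrac12)
\]
the function $U$ equals $U_2$, $U_3$, $U_4$, $U_5$, $U_6$, respectively.
\end{lemma}

\subsection{Main theorem}

\begin{theorem}[Szewczyk \cite{Szewczyk26}]\label{thm:main}
The binary Fano code of every source satisfies $R<U(p_1)$.
\end{theorem}

The four lines of \eqref{eq:U} are, in order, Corollary~\ref{cor:aff} and
Theorems~\ref{thm:quarter}, \ref{thm:mid} and~\ref{thm:half}. The proofs
of these results do not use Lemma~\ref{lem:breaks}.

\section{Largest Probability at Least One Half}\label{sec:half}

\begin{theorem}\label{thm:half}
If a block has $p_i\ge M/2$, then
\begin{equation}\label{eq:dom}
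  R_B+p_j\ \le\ J(p_i,M-p_i)+M-p_i\ \le\ p_i .
\end{equation}
In particular, $R<U_7(p_1)$ if $p_1\ge\tfrac12$.
\end{theorem}

\begin{proof}
For a leaf all three terms equal $p_i$. Otherwise $B_L=\{i\}$ by
Lemma~\ref{lem:split}(ii), and the first inequality is
Lemma~\ref{lem:rec} with Lemma~\ref{lem:crude} applied to $B_R$. The
second is Lemma~\ref{lem:cost}. At the root the middle term is
$U_7(p_1)$, and $p_n>0$.
\end{proof}

\section{The Affine Bound}\label{sec:affine}

For a block $B$ put $T_B:=R_B+(1+\mu)p_j$.

\begin{theorem}\label{thm:aff}
Every block with at least two symbols satisfies
\begin{align}
  T_B\ &\le\ p_i+CM,\label{eq:aff}\\
  T_B\ &\le\ KM\qquad\text{if }p_i<M/2 .\label{eq:cap}
\end{align}
\end{theorem}

\begin{proof}
We prove both claims by induction on $|B|$. If $p_i\ge M/2$, then
\eqref{eq:dom} gives
\begin{equation}\label{eq:Tdom}
  T_B\ \le\ p_i+\mu p_j .
\end{equation}
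Since $p_j\le M/2$ and $\mu<2C$, this proves \eqref{eq:aff}. All blocks
with two symbols are covered by this case.

Now let $p_i<M/2$. Write $J=J(\alpha,\beta)$, $\delta=|\alpha-\beta|$ and
$m=\min(\alpha,\beta)$. We have $\beta>p_i$, directly if $|B_L|=1$ and by
Lemma~\ref{lem:split}(ii) otherwise. Hence $m\ge p_k\ge\delta$, and
$J\le\kappa\delta$. Also $B_R$ has at least two symbols, so \eqref{eq:aff}
applies to it. With $p_{k+1}\le p_k$ this gives
\begin{equation}\label{eq:step}
  T_B=J+R_{B_L}+T_{B_R}\le J+R_{B_L}+p_k+C\beta .
\end{equation}

\emph{Proof of \eqref{eq:cap}.} We claim that $R_{B_L}+p_k\le m$. If
$|B_L|=1$, both sides are $\alpha$. Otherwise Lemmas~\ref{lem:crude}
and~\ref{lem:split}(i) give $R_{B_L}+p_k\le\alpha-p_k\le m$. Since
$\beta\le m+\delta$, it follows from \eqref{eq:step} and \eqref{eq:facts}
that
\[
  T_B\le(1+C)m+(\kappa+C)\delta\le K(2m+\delta)=KM .
\]

\emph{Proof of \eqref{eq:aff} for $|B_L|\ge3$.} Here
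$m\ge\alpha-p_k\ge2p_k\ge2\delta$, so $J\le\mu p_k$. By \eqref{eq:step}
and the hypothesis for $B_L$,
\[
  T_B\le T_{B_L}+C\beta\le p_i+CM .
\]

\emph{Proof of \eqref{eq:aff} for $|B_L|=2$.} Lemma~\ref{lem:crude} gives
$R_{B_L}+p_k\le p_i$, and $J\le\kappa p_k\le2Cp_k\le C\alpha$. Insert both
in \eqref{eq:step}.

\emph{Proof of \eqref{eq:aff} for $|B_L|=1$.} Here $\alpha=p_i$ and
$\alpha<\beta\le2\alpha$. We claim that $T_{B_R}\le(1+\mu)\alpha$. If
$p_{i+1}\ge\beta/2$, this follows from \eqref{eq:Tdom} for $B_R$.
Otherwise the hypothesis \eqref{eq:cap} gives
$T_{B_R}\le K\beta\le(1+C)\alpha$, and $C<\mu$. Using $\mu=3C-\kappa$, we
obtain
\begin{align*}
  T_B\ &\le\ \kappa(\beta-\alpha)+(1+\mu)\alpha\\
  &=\ \alpha+CM-(\kappa-C)(2\alpha-\beta)\ \le\ p_i+CM .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:aff}
Every block has $R_B<p_i+CM$, and $R_B<KM$ if $p_i<M/2$. In particular,
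$R<U_1(p_1)$ for every source.
\end{corollary}

\begin{proof}
This is clear for a leaf. For other blocks use $R_B<T_B$.
\end{proof}

\section{The Range $\tfrac13\le p_1<\tfrac12$}\label{sec:mid}

\subsection{The top two levels}

This subsection applies to all $p=p_1\in[\tfrac14,\tfrac12)$. Let
$s=1-2p$. For $0\le x\le1-p$ we always write $y=1-p-x$, and we set
\begin{align*}
  E(x)&:=J(p+x,y)+J(p,x)=1+p+x-\Ent(p,x,y),\\
  V(x)&:=E(x)+x+Cy .
\end{align*}
By \eqref{eq:J}, the same cost can be expressed through the rotated tree,
in which $x$ and $y$ are siblings:
\begin{equation}\label{eq:rot}
  E(x)\ =\ J(p,1-p)+p+J(x,y)-y .
\end{equation}
Both $E$ and $V$ are convex, and
\begin{equation}\label{eq:Vprime}
  V'(x)\ =\ 2-C+\lgg(x/y).
\end{equation}
Substitution into the definitions shows that
\begin{equation}\label{eq:pieces}
\begin{aligned}
  U_2(p)&=V(s/2),\qquad U_6(p)=V(s/3),\\
  U_3(p)&=E\bigl(\tfrac{1-p}3\bigr)+\tfrac{2(1-p)}3K,\\
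  U_4(p)&=E(p)+J(p,1-3p)+1-3p\quad(p\le\tfrac13),\\
  U_5(p)&=J(p,1-p)+(1-p)K .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:V}
In the setting of Lemma~\ref{lem:two}, $R=E(x)+R_X+R_Y$ and $R<V(x)$. If
$k\ge3$, then $R<V(x)-|2x-s|$.
\end{lemma}

\begin{proof}
The identity is Lemma~\ref{lem:rec} at the root and at its left child.
Corollary~\ref{cor:aff} gives $R_Y<p_k+Cy$. Lemma~\ref{lem:crude} gives
$R_X\le x-p_k$, and $R_X\le x-2p_k$ if $k\ge3$. Add these bounds and use
$p_k\ge|2x-s|$.
\end{proof}

\subsection{The bounds $U_5$ and $U_6$}

\begin{theorem}\label{thm:mid}
If $\tfrac13\le p=p_1<\tfrac12$, then $R<\max(U_5,U_6)(p)$.
\end{theorem}

\begin{proof}
By \eqref{eq:rot},
\begin{equation}\label{eq:Vs}
  V(s)\ =\ J(p,1-p)+J(p,s)+s+Cp .
\end{equation}
We first show that $R<\max\{U_5(p),U_6(p),V(s)\}$. If the root has cut
$k\ge2$, then $R<V(x)$ with $x\in[s/3,s]$, and convexity gives
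$V(x)\le\max\{U_6(p),V(s)\}$.

If $k=1$, then $R=J(p,1-p)+R_B$ with $B=\{2,\dots,n\}$. For
$p_2<\tfrac{1-p}2$, Corollary~\ref{cor:aff} gives $R<U_5(p)$. For
$p_2\in[\tfrac{1-p}2,p]$, Theorem~\ref{thm:half} gives
\[
  R_B\ <\ J(p_2,1-p-p_2)+1-p-p_2 .
\]
The right side is convex in $p_2$. At the ends of the interval it equals
$\tfrac{1-p}2<(1-p)K$ and $J(p,s)+s$. So $R<\max\{U_5(p),V(s)\}$.

It remains to bound $V(s)$. By \eqref{eq:Vs},
\[
  V(s)-U_5(p)\ =\ J(p,1-2p)+1-2p+Cp-(1-p)K .
\]
This is convex in $p$. It vanishes at $p=\tfrac13$, and by
\eqref{eq:Jvalues} it equals $(C-\kappa)/7<0$ at $p=\tfrac37$. Hence
$V(s)\le U_5(p)$ for $p\le\tfrac37$.

For $p\ge\tfrac37$ and $x\in[s/3,s]$ we have $y\ge p\ge3s$, so
\[
  V'(x)\ \le\ \lgg\frac{4x}{3s}\ \le\ \Bigl(\frac{4x}{3s}-1\Bigr)\lgg e .
\]
The last expression has mean $-\tfrac19\lgg e$ on $[s/3,s]$. Hence
$V(s)\le V(s/3)=U_6(p)$.
\end{proof}

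The next section needs only a linear interpolation of this bound. Let $g$
be the piecewise linear function on $[0,1]$ with vertices
\[
  (0,C),\qquad(\tfrac13,\tfrac13+C),\qquad(\tfrac12,K),\qquad(1,K).
\]
It is nondecreasing by \eqref{eq:facts}.

\begin{corollary}\label{cor:g}
If a block has $p_i<M/2$, then $R_B<M\,g(p_i/M)$.
\end{corollary}

\begin{proof}
For $p_i\le M/3$ this is Corollary~\ref{cor:aff}. Otherwise apply
Theorem~\ref{thm:mid} to the rescaled block. By \eqref{eq:Jvalues},
\eqref{eq:rot} and \eqref{eq:pieces},
\begin{equation}\label{eq:ends}
\begin{aligned}
  U_5(\tfrac13)&=\tfrac13(1+\kappa+C),&\quad U_5(\tfrac12)&=\tfrac12K,\\
  U_6(\tfrac13)&=\tfrac19(1+5\kappa+2C),&\quad U_6(\tfrac12)&=K .
\end{aligned}
\end{equation}
Since $\kappa<2C<1$, we have $U_6(\tfrac13)<U_5(\tfrac13)<g(\tfrac13)$. So
the convex functions $U_5$ and $U_6$ are at most $g$ at both ends of
$[\tfrac13,\tfrac12]$, and therefore on all of it.
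\end{proof}

\section{The Range $\tfrac14\le p_1<\tfrac13$}\label{sec:quarter}

We keep the notation of Section~\ref{sec:mid}. The first lemma contains
all the comparisons with $U_3$.

\begin{lemma}\label{lem:U3}
If $\tfrac15\le x/y\le1$, then $E(x)+y\,g(x/y)\le U_3(p)$.
\end{lemma}

\begin{proof}
The ratio $x/y$ increases with $x$. While it stays in one linear piece of
$g$, the term $y\,g(x/y)$ is affine in $x$, and the left side is convex.
So it suffices to consider $x/y\in\{\tfrac15,\tfrac13,\tfrac12,1\}$. By
\eqref{eq:rot}, the left side equals
\begin{equation}\label{eq:psi}
\begin{gathered}
  J(p,1-p)+p+(1-p)\,\psi(x/y),\\
  \psi(q):=\frac{J(q,1)-1+g(q)}{1+q},
\end{gathered}
\end{equation}
and $\psi$ does not depend on $p$. From \eqref{eq:Jvalues},
\begin{gather*}
  \psi(\tfrac15)=\psi(\tfrac12)=\tfrac13(\kappa+C-1),\\
  \psi(\tfrac13)=\tfrac14(3C-\kappa-1),\qquad\psi(1)=\tfrac14(C-1).
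\end{gather*}
The inequalities $\kappa<2C$ and $1+5C<7\kappa$ say that
$\psi(1)<\psi(\tfrac13)<\psi(\tfrac12)$. So the maximum is attained at
$x/y=\tfrac12$, where the left side is $U_3(p)$ by \eqref{eq:pieces}.
\end{proof}

\begin{theorem}\label{thm:quarter}
If $\tfrac14\le p=p_1<\tfrac13$, then $R<\max(U_2,U_3,U_4)(p)$.
\end{theorem}

\begin{proof}
The root has cut $k\ge2$, because for $k=1$ Lemma~\ref{lem:split}(i) would
give $1-p\le2p$. So Lemmas~\ref{lem:two} and~\ref{lem:V} apply, and
\eqref{eq:window} gives
\[
  \frac15\ <\ \frac{1-2p}{2-p}\ \le\ \frac xy\ \le\ 1 .
\]

\emph{Case $k\ge3$.} By \eqref{eq:Vprime}, $|V'|\le2$ on the interval
where $\tfrac15\le x/y\le1$. This interval contains $s/2$, where the ratio
is $s\in(\tfrac13,\tfrac12]$. Hence
\[
  R\ <\ V(x)-2\,|x-s/2|\ \le\ V(s/2)\ =\ U_2(p).
\]

\emph{Case $k=2$.} Now $x=p_2$ and $R=E(x)+R_Y$. The first probability
$w=p_3$ of $Y$ satisfies $w\le x\le p$. If $w<y/2$, then
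Corollary~\ref{cor:g} gives $R_Y<y\,g(w/y)\le y\,g(x/y)$, and $R<U_3(p)$
by Lemma~\ref{lem:U3}. If $w\ge y/2$, then Theorem~\ref{thm:half} gives
\[
  R\ <\ \Phi(x,w)\ :=\ E(x)+J(w,y-w)+y-w .
\]
The function $\Phi$ is convex on the triangle
\[
  \bigl\{(x,w):\ \tfrac12(1-p-x)\le w\le x\le p\bigr\},
\]
which is a single point if $p=\tfrac14$. So its maximum is at a vertex.
One vertex is $(p,p)$, where $\Phi=U_4(p)$ by \eqref{eq:pieces}. The other
two have $w=y/2$ and $\tfrac12\le x/y\le1$. There $g(x/y)=K>\tfrac12$, so
$\Phi=E(x)+y/2\le U_3(p)$ by Lemma~\ref{lem:U3}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bounds and Discussion}\label{sec:disc}

Write $\Rmax(t)$ for the supremum of $R$ over the sources with $p_1=t$.

\subsection{Exactness}

Two families from \cite{Szewczyk26} show that $\Rmax=U$ on $[\tfrac12,1)$
and on $[b_2,\tfrac13)$. For $t\ge\tfrac12$, the source
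$(t,1-t-\varepsilon,\varepsilon)$ has
\[
  R=J(t,1-t)+J(1-t-\varepsilon,\varepsilon).
\]
For $\tfrac14\le t<\tfrac13$, the source
$(t,t,t,1-3t-\varepsilon,\varepsilon)$ has root cut $2$ and, with $p=t$,
\[
  R=E(t)+J(t,1-3t)+J(1-3t-\varepsilon,\varepsilon).
\]
As $\varepsilon\downarrow0$ these tend to $U_7(t)$ and $U_4(t)$.

\subsection{A discontinuity}

It is conjectured in \cite{Szewczyk26} that $\Rmax$ is continuous and, in
particular, tends to $\tfrac12$ as $t\uparrow\tfrac12$. A long uniform
tail shows that this is not so.

\begin{proposition}\label{prop:jump}
We have
\[
  \limsup_{t\uparrow1/2}\Rmax(t)\ \ge\ \tfrac12+\tfrac\kappa6
  \ >\ \Rmax(\tfrac12).
\]
Moreover, the supremum of $R-p_1$ over all sources is at least
$\tfrac49\kappa\approx0.1089$, which exceeds Gallager's constant $\sigma$.
\end{proposition}

\begin{proof}
We use unnormalized weights. Let $N=3\cdot2^r$. A block of $N$ unit
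weights is halved at no cost until $N/3$ triples remain, so its
redundancy is $N\kappa/3$.

Take one weight $N-1$ followed by $N+1$ unit weights. The root splits into
$(N-1,1)$ and $N$ unit weights. As $r\to\infty$ we have
$p_1\uparrow\tfrac12$ and
\[
  R\ =\ \frac{J(N-1,1)+N\kappa/3}{2N}\ \to\ \frac12+\frac\kappa6 ,
\]
whereas $\Rmax(\tfrac12)=U_7(\tfrac12)=\tfrac12$.

Now put a weight $N+1$ in front of this list. By
Lemma~\ref{lem:split}(ii) it is the left child of the root. Then
$p_1\to\tfrac13$ and
\[
  R=\frac{J(N+1,2N)+J(N-1,1)+N\kappa/3}{3N+1}\to\frac13+\frac{4\kappa}9 .
  \qedhere
\]
\end{proof}

\subsection{Open questions}

The best constant $c$ in a bound $R\le p_1+c$ lies in
$[\tfrac49\kappa,C]$, and we have not determined it. The value of $\Rmax$
on $(0,b_2)$ and on $[\tfrac13,\tfrac12)$ also remains open.

\appendices

\section{The Breakpoints}

We prove Lemma~\ref{lem:breaks}. Put $\gamma:=\tfrac13(4-\kappa-C)>1$. By
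\eqref{eq:psi}, $U_3'=\lgg\frac p{1-p}+\gamma$. Hence on
$(\tfrac14,\tfrac13)$
\begin{align*}
  (U_2-U_3)'&=\lgg\tfrac{1-p}{1-2p}-\gamma\ <\ 0,\\
  (U_3-U_4)'&=\gamma+3+\lgg\tfrac{1-3p}{1-p}+2\lgg\tfrac{1-3p}p .
\end{align*}
The second derivative in this display is a decreasing function of $p$. So
$U_2-U_3$ is strictly decreasing and $U_3-U_4$ is concave. Direct
evaluation gives, to five decimals,
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
$p$ & $U_2$ & $U_3$ & $U_4$\\
\midrule
$1/4$ & $0.31506$ & $0.28253$ & $0.25000$\\
$0.3195$ & $0.27380$ & $0.27394$ & $0.27319$\\
$1/3$ & $0.27258$ & $0.27620$ & $0.41504$\\
\bottomrule
\end{tabular}
\end{center}
Each difference therefore has exactly one zero, where it passes from
positive to negative, and the zeros satisfy $b_1<0.3195<b_2$. This
determines the largest of $U_2,U_3,U_4$ on each of the first three
intervals.

On $(\tfrac13,\tfrac12)$ both $\tfrac{1-2p}3$ and $\tfrac{2-p}3$ are at
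most $1-p$. Thus
\begin{align*}
  U_6'&=\lgg p-\tfrac23\lgg\tfrac{1-2p}3-\tfrac13\lgg\tfrac{2-p}3-\tfrac23K\\
  &>\lgg\tfrac p{1-p}-K\ =\ U_5' .
\end{align*}
So $U_5-U_6$ is strictly decreasing. By \eqref{eq:ends} it is positive at
$\tfrac13$ and negative at $\tfrac12$, which gives $b_3$ and the last two
intervals. \qed

\end{document}
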